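\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\myre}{\operatorname{Re}}
\newcommand{\myim}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bd}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
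\newcommand{\ga}{\gamma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}

\title[Residues of Buff forms and sharp tameness]{Residues of Buff forms and sharp tameness of invariant curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when, and how fast, invariant curves of near-parabolic maps converge. Let $f(z)=z+z^{k+1}+O(z^{k+2})$ have an invariant curve $\ga$ landing at $0$ in a repelling direction $v$. Let $f_n \to f$ be an arbitrary sequence of holomorphic perturbations, with invariant curves $\ga_n \to \ga$ on compact time intervals. From the residues of the Buff form of $f_n$ we define a width $w_n(v)$, and we prove that $\ga_n \to \ga$ uniformly if and only if $w_n(v) \to \infty$. More precisely, up to the error in the data, the uniform distance between the curves is comparable to $\rho_n+(1+w_n(v))^{-1/k}$, where $\rho_n$ is the largest modulus of a bifurcated fixed point. This yields necessary and sufficient conditions for the convergence of periodic external rays and, in the absence of rotation domains, of Julia sets. The multipliers alone decide whether all directions are tame when the degeneracy order is at most $2$. For every higher order we show that they do not.
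\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An invariant curve that lands at a parabolic point is a fragile object. Replace $z+z^2$ by $\e^{\ve}z+z^2$, and the perturbed curve will follow the original one until it is at distance about $|\ve|$ from the origin. It may then settle on a fixed point, or it may slip between the two fixed points and swing back out. The curves are called {\bit tame} if they converge uniformly as the perturbation goes to zero. In this paper we measure the size of the swing for every perturbation of every parabolic point.

C.~L.~Petersen and S.~Zakeri proved tameness when the parabolic point is non-degenerate and the multipliers approach $1$ non-tangentially \cite[Theorem B]{PZ2}. Sufficient conditions for the closely related convergence of Julia sets had been found by C.~McMullen \cite{Mc}, using horocyclic convergence of multipliers, and by X.~Buff and Tan Lei \cite{BT}, using stability of polynomial vector fields. The strongest results we know of are due to X.~Wang \cite{W} and rest on the implosion theory of R.~Oudkerk \cite{O1,O2}. Wang considers perturbations for which no bifurcated fixed point is parabolic. He shows that horocyclic convergence is then necessary for the convergence of Julia sets or of all the rays landing at the point. He also shows that it is sufficient for his \emph{$*$-sequences}, in which exactly one of the bifurcated fixed points is attracting or exactly one is repelling, and for such sequences he counts the tame directions. This settles the qualitative question at a non-degenerate point. Outside this class, Oudkerk's example $z+z^4+1/n$ shows that horocyclic convergence is not sufficient (see \cite[\S 1]{W}). We remove all restrictions on the perturbation, and we replace the qualitative criterion by a two-sided estimate.

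Here is the setting. Let
\begin{equation}\label{nf}
f(z)=z+z^{k+1}+O(z^{k+2}) \qquad (k \geq 1)
\end{equation}
be univalent in $\DD(0,r_0)$, and let $f_n$ be holomorphic there with
$$
\de_n := \sup_{\DD(0,r_0)} |f_n-f| \to 0 .
$$
Fix a sufficiently small disk $D=\DD(0,r)$. For large $n$ the set $\cF_n$ of fixed points of $f_n$ in $D$ has $k+1$ elements counted with multiplicity, and
$$
\rho_n := \max_{p \in \cF_n} |p| \to 0 .
$$
The Buff form of $f_n$, studied in \cite{C,PZ2}, is
$$
\hat\om_n := \frac{f_n'(z)-1}{(f_n(z)-z)\Log f_n'(z)} \, dz .
$$
Its residue $c_n(p)$ at $p \in \cF_n$ equals $1/\Log f_n'(p)$ if $p$ is a simple fixed point, and equals the r\'esidu it\'eratif otherwise \cite[Lemma 3.1]{PZ2}. In both cases it is a conjugacy invariant. We work with the {\bit reduced Buff form} $\om_n$, defined as the sum of the principal parts of $\hat\om_n$ at the points of $\cF_n$, and with the dual vector field $\chi_n=1/\om_n$. When all the fixed points are simple,
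\begin{equation}\label{explicit}
\om_n = \sum_{p \in \cF_n} \frac{1}{\Log f_n'(p)} \, \frac{dz}{z-p},
\end{equation}
so $\om_n$ records only their positions and multipliers.

Our main tool says that the orbits of $f_n$ keep pace with the flow of $\chi_n$ along any embedded flow box, however long it is.

\begin{thmx}[Lifted orbits stay in strips]\label{A}
Let $0<\ve \leq 1/4$. If $r$ is small enough, the following holds for all large $n$. Let $1 \leq N \leq \infty$, let $\Om \subset \CC$ be the open $3$-neighborhood of the real interval $[0,N[$, and let $\psi:\Om \to D$ be a univalent solution of $\psi'=\pm\chi_n \circ \psi$. Then for every integer $0 \leq m \leq N$,
$$
f_n^{\pm m}(\psi(0))=\psi(Z_m) \qquad \text{with} \quad |Z_m-m|<\ve .
$$
\end{thmx}

Theorem A of \cite{PZ2} confines lifted orbits to cones. Confinement to strips is announced there for non-degenerate points under a condition on the multipliers; for bounds of that type see also \cite{C,LP}. In the theorem above, univalence takes the place of any condition on the multipliers. The reason is that the accumulated error is controlled by the area of $\psi(\Om)$.

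We now define the quantity that governs tameness. A {\bit cut} of angle $\theta \in \RR$ is a maximal real-time trajectory of $\e^{\ii\theta}\chi_n$ in $D$ which has both ends on $\bd D$ and has points of $\cF_n$ on both of its sides. Its {\bit weight} is
$$
\Big| \myre \sum_{p \in X} c_n(p) \Big|,
$$
where $X \subset \cF_n$ is the set of fixed points on its left. For each $n$ there are only finitely many possible weights. The {\bit width} $w_n$ of $f_n$ is the least weight of a cut. The repelling and attracting directions of $f$ are the solutions of $v^k=1$ and $v^k=-1$, respectively. For such a direction $v$, we let $w_n(v)$ be the least weight of a cut that has $rv$ as an endpoint and has angle $|\theta| \leq \pi/4$. A minimum over the empty set is $\infty$. Note that $w_n \leq w_n(v)$.

Let $\ga:\,]-\infty,0] \to \DD(0,r_0) \sm \{0\}$ be a curve with $f(\ga(t-1))=\ga(t)$ which tends to $0$ as $t \to -\infty$. It does so along some repelling direction $v$. Let $\ga_n:\,]-\infty,0] \to \CC$ be curves such that $f_n(\ga_n(t-1))=\ga_n(t)$ whenever $\ga_n(t-1) \in \DD(0,r_0)$, and assume $\ga_n \to \ga$ uniformly on compact intervals. The curves need only be continuous. Put
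$$
\|\ga_n-\ga\| := \sup_{t \leq 0} \, \min\{1,|\ga_n(t)-\ga(t)|\}, \qquad e_n := \max_{[-1,0]} |\ga_n-\ga|,
$$
and
\begin{equation}\label{eta}
\eta_n := \rho_n+\big(1+w_n(v)\big)^{-1/k}.
\end{equation}

\begin{thmx}[Sharp tameness]\label{B}
There is a constant $C>1$ such that for all large $n$:
\begin{enumerate}
\item[(i)] $C^{-1}\eta_n \leq \|\ga_n-\ga\| \leq C(\eta_n+\de_n+e_n)$.
\item[(ii)] If $\eta_n \leq 1/C$, then $\ga_n$ and the backward trajectory of $\chi_n$ through $rv$ land at the same point of $\cF_n$. This point is repelling or has multiplier $1$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] $\ga_n \to \ga$ uniformly on $]-\infty,0]$ if and only if the closures of these curves converge to the closure of $\ga$ in the Hausdorff metric, if and only if $w_n(v) \to \infty$.
\item[(iv)] $w_n(v) \to \infty$ for every repelling direction $v$ if and only if $w_n \to \infty$.
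\end{enumerate}
\end{thmx}

The two global consequences below also require no assumption on the type of perturbation.

\begin{corollary}\label{rays}
Let $R_n \to R$ be monic polynomials of degree $d \geq 2$ with connected Julia sets. Suppose an external ray of $R$ of period $l$ lands at a parabolic point. Take $f=R^{\circ l}$ and $f_n=R_n^{\circ l}$ in an affine coordinate where \eqref{nf} holds. Let $\ga,\ga_n$ be the tails of this ray and of the rays of $R_n$ with the same angle, parametrized so that the potential at time $t$ is $s_0 d^{\,lt}$ for a fixed small $s_0>0$. Then
$$
\|\ga_n-\ga\| \asymp \eta_n+\|R_n-R\|,
$$
where the last term is any norm on the coefficients. The closed rays of $R_n$ converge to that of $R$ in the Hausdorff metric if and only if $w_n(v) \to \infty$.
\end{corollary}

\begin{corollary}\label{julia}
Let $R_n \to R$ be rational maps of degree $d \geq 2$, where $R$ has no Siegel disks or Herman rings. At each parabolic periodic point of $R$, choose an iterate and a coordinate for which \eqref{nf} holds. Then $J(R_n) \to J(R)$ in the Hausdorff metric if and only if $w_n \to \infty$ at each of these points.
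\end{corollary}

The shape of the limit of the rays when they fail to converge is the subject of \cite{PZ1}, and we do not address it here.

The width depends on the positions of the fixed points as well as their multipliers, and one would like to know if the positions are really needed. Let $g(z)=\la z+O(z^2)$, where $\la$ is a primitive $q$th root of unity, and suppose $f=g^{\circ q}$ has the form \eqref{nf}. Then $k=\nu q$, where the integer $\nu \geq 1$ is the {\bit degeneracy order}. Let $g_n(z)=\la_n z+O(z^2)$ tend to $g$ and take $f_n=g_n^{\circ q}$. We say that the multipliers converge {\bit horocyclically} if
$$
h_n := \min \{ |\myre c_n(p)| : p \in \cF_n \ \text{is simple} \} \to \infty .
$$

\begin{thmx}[What the multipliers decide]\label{C}
\mbox{}
\begin{enumerate}
\item[(i)] If $\nu=1$, $\la_n^q \neq 1$ and $\La_n:=1/\Log \la_n^q$, then in every repelling direction
$$
\eta_n \asymp (1+|\myre \La_n|)^{-1/q}.
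$$
\item[(ii)] If $w_n \to \infty$, the multipliers converge horocyclically. For $\nu \leq 2$ and every $q$, the converse holds.
\item[(iii)] For every $\la$ and every $\nu \geq 3$ there are two sequences of polynomials of degree $k+1$ tending to $g(z)=\la(z+z^{k+1}/q)$ with the following properties. For all large $n$ the bifurcated fixed points are simple and have the same multipliers in both sequences. These multipliers tend to $1$ non-tangentially. Yet $w_n \to \infty$ for one sequence, while $w_n$ is bounded for the other.
\end{enumerate}
\end{thmx}

Part (i) and Theorem~\ref{B} contain the tameness theorem of \cite{PZ2} and supply its exact rate. For instance, consider the maps $\la_n z+z^2$ with connected Julia sets and $\la_n^q \neq 1$, and a ray of $\la z+z^2$ that lands at $0$. By Corollary~\ref{rays}, the distance $\|\ga_n-\ga\|$ is comparable to $(1+|\myre \La_n|)^{-1/q}$, whichever way $\la_n$ tends to $\la$. The first assertion of (ii) is Wang's when no bifurcated fixed point is parabolic. For $\nu=2$ and $q \geq 2$ the converse includes perturbations with $q$ attracting and $q$ repelling points, which are not $*$-sequences. Part (iii) goes beyond Oudkerk's example in showing that no condition on these multipliers can be both necessary and sufficient.

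Several ideas in the proofs come from earlier work. Lifting the dynamics by integrating the Buff form along $[z,f_n(z)]$ is the method of \cite{C,PZ2}. The principle that passage through a gate is governed by the sum of the indices on one side of it is Oudkerk's. His algorithm \cite{O2}, used in \cite{W}, traces orbits through a fixed gate structure, and Theorem~\ref{B}(iii) can be viewed as a closed-form counterpart of it. For one-parameter unfoldings, J.~Rib\'on compares long orbits with long trajectories of an approximating vector field and computes their duration by a residue formula \cite{R}. The polygons behind Theorem~\ref{C}(iii) are periodgons in the sense of A.~Ch\'eritat and C.~Rousseau \cite{CR}. Our proofs use neither gate structures nor Douady-Fatou coordinates.

\section{Reduced Buff forms and proof of Theorem \ref{A}}

We use the following conventions:
\begin{enumerate}
\item[$\bullet$] $\DD(p,a)$ is the open disk with center $p$ and radius $a$, and $[z,z']$ is a Euclidean segment.
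\item[$\bullet$] Statements involving $n$ are meant for all sufficiently large $n$.
\item[$\bullet$] The constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ never depend on $n$.
\item[$\bullet$] $W(z):=1/(kz^k)$.
\item[$\bullet$] A form or a vector field and its coefficient have the same name.
\end{enumerate}

\subsection{First estimates}

Write $\De(z)=f(z)-z=z^{k+1}U(z)$ and $\De_n(z)=f_n(z)-z$. Fix $r_1<\min\{r_0/2,1\}$ such that $|\De'|<1/4$ and $U \neq 0$ on $\ov\DD(0,2r_1)$. On this disk $|\De_n'|<1/4$, so $f_n$ is injective; $f_n^{-1}$ will always mean the inverse of this restriction. We can factor
$$
\De_n=P_nU_n,
$$
where $P_n$ is a monic polynomial of degree $k+1$ with zero set $\cF_n$, and $U_n$ has no zeros. Since $|P_n(z)-z^{k+1}| \leq (k+1)\rho_n(|z|+\rho_n)^k$, the maximum principle gives $U_n-U=O(\rho_n+\de_n)$. Hence
\begin{equation}\label{close}
|f_n(z)-f(z)| \lesssim (\rho_n+\de_n)(|z|+\rho_n)^k \qquad (|z| \leq 2r_1).
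\end{equation}

With $B(x):=x/\Log(1+x)$ we have $\hat\om_n=B(\De_n')/\De_n$. The holomorphic function $\hat\om_n-\om_n$ is the Cauchy integral of $\hat\om_n$ over $|z|=2r_1$, so it converges locally uniformly in $\DD(0,2r_1)$. Thus $P_n\om_n=B(\De_n')/U_n-P_n(\hat\om_n-\om_n)$ converges to a holomorphic function with value $1$ at $0$. It follows that, in a fixed neighborhood of $0$,
\begin{equation}\label{chi}
\chi_n=P_nV_n, \qquad V_n \to V \ \text{uniformly}, \qquad V(0)=1 .
\end{equation}

We take $r<r_1/6$ so small that $|U_n-1|$ and $|V_n-1|$ are at most $1/20$ on $\DD(0,3r)$. Note that $f_n^{\pm1}(\ov D) \subset \DD(0,2r)$. There is a $K \geq 1$, depending only on $k$, such that
\begin{equation}\label{annulus}
\Big| \frac{\chi_n(z)}{z^{k+1}}-1 \Big| \leq \frac{1}{10} \qquad (K\rho_n<|z| \leq 2r).
\end{equation}
By \eqref{nf},
\begin{equation}\label{Wf}
W(f(z))=W(z)-1+O(z),
\end{equation}
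and we also require the error term here to be at most $1/2$ on $\ov D$.

\subsection{The flat metric}

Let $d_n(z)$ be the distance from $z \in D \sm \cF_n$ to $\bd D$ in the metric $|\om_n|$. By \eqref{annulus}, this metric is comparable to $|dz|/|z|^{k+1}$ on the annulus $K\rho_n<|z| \leq r$. Therefore
\begin{equation}\label{dist}
\max\{|z|,\rho_n\} \gtrsim (1+d_n(z))^{-1/k}, \qquad |z| \lesssim \rho_n+(1+d_n(z))^{-1/k}.
\end{equation}

Let $L$ be a uniform bound for the $|\om_n|$-length of $\bd D$. By the residue theorem, $\sum_{p \in \cF_n} c_n(p)=O(1)$. So the weight of a cut changes by $O(1)$ if we compute it on the right side instead of the left. Now let $\sigma$ be a maximal trajectory of $\e^{\ii\theta}\chi_n$ in $D$ with both ends on $\bd D$, and put $\tau=\int_\sigma \om_n$. Then $|\tau|$ is the $|\om_n|$-length of $\sigma$, and $\arg \tau=\theta$. Closing $\sigma$ up along $\bd D$ gives
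\begin{equation}\label{residue}
\Big| \tau-2\pi\ii \sum_{p \in X} c_n(p) \Big| \leq L,
\end{equation}
where $X$ is the set of fixed points on the left of $\sigma$. In the same way, $|\tau| \leq L$ if either side of $\sigma$ is free of fixed points. On the other hand a cut must meet $\ov\DD(0,\rho_n)$, so by \eqref{dist} the least length of a cut tends to $\infty$ with $n$.

We will often lift paths as follows. Suppose $\psi:\Om \to \ov D$ solves $\psi'=\pm\chi_n \circ \psi$, and $\sigma$ is a piecewise smooth path in $\DD(0,2r) \sm \cF_n$ starting at $\psi(Z_0)$. Then
\begin{equation}\label{lift}
\sigma(s)=\psi(Z(s)), \qquad \text{where} \quad Z(s):=Z_0 \pm \int_{\sigma|_{[0,s]}} \om_n,
\end{equation}
for as long as $Z(s)$ stays in $\Om$. Indeed, both sides solve $y'=\pm Z'(s)\chi_n(y)$. In particular, if $\psi$ maps $\DD(Z_0,a)$ into $D$, then $d_n(\psi(Z_0)) \geq a$.

\subsection{The error in one step}

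The integral of $\om_n$ over one step of the dynamics is close to $1$. The next lemma shows that the error telescopes, apart from a quadratic term.

\begin{lemma}\label{step}
There are holomorphic functions $E_n$ on $\DD(0,r_1)$ and a constant $C_1$, independent of $r$, such that $|E_n'| \leq C_1$ and the following holds. If $z \in D \sm \cF_n$ and $z'=f_n^{\pm1}(z)$, then $[z,z']$ avoids $\cF_n$, has $|\om_n|$-length less than $2$, and
$$
\Big| \pm\int_{[z,z']} \om_n-1 \mp \big(E_n(z')-E_n(z)\big) \Big| \leq C_1|\chi_n(z)|^2 .
$$
\end{lemma}

\begin{proof}
Let $z \in \DD(0,r_1) \sm \cF_n$ and $z_t=z+t\De_n(z)$ for $0 \leq t \leq 1$. These points lie in $\DD(0,3r_1/2)$. Since $|\De_n'|<1/4$,
\begin{equation}\label{ratio}
|\De_n(z_t)/\De_n(z)-1| \leq 1/4,
\end{equation}
so $z_t \notin \cF_n$. Taylor's formula gives $\De_n(z_t)/\De_n(z)=1+t\De_n'(z)+O(\De_n(z))$ and $B(\De_n'(z_t))=B(\De_n'(z))+O(\De_n(z))$. Thus
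$$
\int_{[z,f_n(z)]} \hat\om_n = B(\De_n'(z)) \int_0^1 \frac{dt}{1+t\De_n'(z)}+O(\De_n(z)) = 1+O(\De_n(z)).
$$
The same holds for $\om_n$, because $\hat\om_n-\om_n$ is uniformly bounded on $\DD(0,3r_1/2)$. The function
$$
\frac{1}{\De_n(z)} \Big( \int_{[z,f_n(z)]} \om_n-1 \Big)
$$
is therefore uniformly bounded, and it extends holomorphically across $\cF_n$. Let $E_n$ be a primitive of it. By Cauchy's estimate $E_n''$ is uniformly bounded on $\DD(0,r_1/2)$. So for $|z|<2r$,
$$
\int_{[z,f_n(z)]} \om_n = 1+\De_n(z)E_n'(z) = 1+E_n(f_n(z))-E_n(z)+O(|\De_n(z)|^2),
$$
with a constant independent of $r$. For such $z$, \eqref{ratio} and the bounds on $U_n,V_n$ give $|\De_n(z)| \leq \frac43 \cdot \frac{21}{19}|\chi_n(z_t)|<2|\chi_n(z_t)|$. This bounds the length of the segment. It also lets us replace $\De_n(z)$ in the error term by the value of $\chi_n$ at either endpoint. The statement for $z'=f_n^{-1}(z)$ follows by applying all this at the point $z'$.
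\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $z_j=f_n^{\pm j}(\psi(0))$ and $Z_0=0$. Since $\psi' \neq 0$, the image of $\psi$ avoids $\cF_n$. Suppose $m+1 \leq N$ and we have found $Z_0,\ldots,Z_m$ with $\psi(Z_j)=z_j$ and $|Z_j-j|<\ve$. Set
$$
Z_{m+1}:=Z_m \pm \int_{[z_m,z_{m+1}]} \om_n .
$$
Since $\DD(Z_m,2) \subset \Om$, Lemma~\ref{step} and \eqref{lift} show that $\psi(Z_{m+1})=z_{m+1}$.

The disks $\DD(Z_j,1/4)$ for $0 \leq j \leq m$ are disjoint and lie in $\Om$. By the sub-mean value inequality and the univalence of $\psi$,
$$
\frac{\pi}{16} \sum_{j=0}^m |\chi_n(z_j)|^2 = \frac{\pi}{16} \sum_{j=0}^m |\psi'(Z_j)|^2 \leq \iint_\Om |\psi'|^2 \leq \pi r^2 .
$$
Summing the estimate of Lemma~\ref{step} over $0 \leq j \leq m$ now gives
$$
|Z_{m+1}-(m+1)| \leq |E_n(z_{m+1})-E_n(z_0)|+16C_1r^2 \leq C_1(2r+16r^2).
$$
This is less than $\ve$ if $r$ is small, and the induction continues.
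\end{proof}

From now on $r$ is fixed so that Theorem~\ref{A} holds with $\ve=1/4$. Constants may depend on $r$.

\section{Invariant curves and proof of Theorem \ref{B}}

Rotating the coordinate, we may assume that the repelling direction under study is $v=1$. The arguments of \S\ref{exit} and \S\ref{trap} apply equally to an attracting direction, after a rotation and with $f_n^{-1},-\chi_n$ replaced by $f_n,\chi_n$.

\subsection{Exit times}\label{exit}

Let $\Sigma:=\{Z \in \CC : |\myim Z| \leq \myre Z\}$. For $Z \in \Sigma \sm \{0\}$ consider the solution of
$$
y'(s)=-Z\chi_n(y(s)), \qquad y(0)=r .
$$
By \eqref{annulus} it starts out into $D$. If $y(s) \in D$ for $0<s<1$, we set $\psi_n(Z):=y(1)$. If in addition $y(1) \in \bd D$, we call $Z$ an {\bit exit time}. We also set $\psi_n(0):=r$. For $0<H,T \leq \infty$ let
$$
\Om(H,T):=\{Z \in \Sigma : |\myim Z| \leq H, \ \myre Z<T\}.
$$
This set is convex and contains $0$. If it contains no exit time, then $\psi_n$ is defined on all of it and maps $\Om(H,T) \sm \{0\}$ into $D$. By holomorphic dependence on parameters, $\psi_n$ is then holomorphic in a neighborhood of $\Om(H,T)$ and satisfies $\psi_n'=-\chi_n \circ \psi_n$. Put
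$$
\ell_n:=\frac{\rho_n^{-k}}{4kK^k} \in \ ]0,\infty].
$$

\begin{lemma}\label{start}
{\rm (a)} The set $\{Z \in \Sigma : |Z| \leq \ell_n\}$ contains no exit time, and $\psi_n$ is injective on it.

{\rm (b)} There is a sector $\cS=\{z : 0<|z|<r', \ |\arg z|<\pi/(8k)\} \subset D$ with the following property. For every compact $\cK \subset \cS$ there is a $b \geq 4$ such that, for all large $n$, each $z \in \cK$ can be written as $z=\psi_n(Z)$ with $\DD(Z,4) \subset \Sigma \cap \DD(0,b)$.
\end{lemma}

\begin{proof}
(a) We have $(W \circ \psi_n)'=\chi_n(\psi_n)/\psi_n^{k+1}$. Follow a ray of $\Sigma$ from $0$. As long as $\psi_n$ stays in the annulus of \eqref{annulus},
\begin{equation}\label{Wpsi}
|W(\psi_n(Z))-W(r)-Z| \leq |Z|/10 .
\end{equation}
This gives $\myre W(\psi_n(Z)) \geq W(r)+|Z|/2$. For $Z \neq 0$ it follows that $\psi_n(Z) \in D$ and, by continuity, that $|\arg \psi_n(Z)|<\pi/(2k)$. It also gives $|W(\psi_n(Z))| \leq W(r)+2|Z|$. The inner boundary of the annulus is $|W|=4\ell_n$, and $\ell_n \to \infty$, so it is not reached while $|Z| \leq \ell_n$. Thus \eqref{Wpsi} holds on the whole set. On this convex set $\myre (W \circ \psi_n)'>0$, which proves injectivity.

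(b) For $z \in \cS$ put $Z^*=W(z)-W(r)$. Since $\sin(\pi/8)>0.38$, we can choose $r'$ so that always $|Z^*| \geq 40$ and $\DD(Z^*,0.35|Z^*|) \subset \Sigma$. For $z \in \cK$ these disks lie in some $\DD(0,b)$, and $b<\ell_n$ for large $n$. On the circle $|Z-Z^*|=|Z^*|/4$, \eqref{Wpsi} gives
$$
|W(\psi_n(Z))-W(z)-(Z-Z^*)| \leq |Z^*|/8 .
$$
By Rouch\'e's theorem there is a $Z$ inside this circle with $W(\psi_n(Z))=W(z)$. As $W$ is injective on $|\arg z|<\pi/(2k)$, we get $\psi_n(Z)=z$. Finally, $\DD(Z,4) \subset \DD(Z^*,0.35|Z^*|)$.
\end{proof}

We write $\cS_v$ for the corresponding sector about a direction $v$. Define
$$
H_n:=\inf \{ |\myim \tau| : \tau \ \text{is an exit time} \}.
$$
Every exit time $\tau$ satisfies $|\tau|>\ell_n>L$. Hence $\psi_n(\,]0,\tau[\,)$, run backward, is a cut of angle $\arg \tau$ ending at $r$. Every cut in the definition of $w_n(1)$ arises this way. By \eqref{residue}, either $H_n=w_n(1)=\infty$ or
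\begin{equation}\label{Hw}
|H_n-2\pi w_n(1)| \leq L .
\end{equation}
In particular $\eta_n \asymp (1+\min\{H_n,\ell_n\})^{-1/k}$. If $\rho_n=0$ there are no cuts, and $\eta_n=0$.

The next lemma provides the univalence required by Theorem~\ref{A}.

\begin{lemma}\label{inj}
Suppose $3H \leq \ell_n$ and $\Om(H,T)$ contains no exit time. If $Z,Z' \in \Om(H,T)$ satisfy $\psi_n(Z)=\psi_n(Z')$ and $|\myim(Z'-Z)| \leq H$, then $Z=Z'$.
\end{lemma}

\begin{proof}
Let $\tau=Z'-Z$. We may assume $\myre \tau \geq 0$.

If $\tau \in \Sigma$, then $\tau \in \Om(H,T)$. The paths $\psi_n(sZ)$ and $\psi_n(\tau+sZ)$ for $0 \leq s \leq 1$ solve the same differential equation and agree at $s=1$. Hence $\psi_n(\tau)=\psi_n(0) \in \bd D$, which forces $\tau=0$.

If $\tau \notin \Sigma$, then $\myre \tau<|\myim \tau| \leq H$. Move $Z$ and $Z'$ to the left at equal speed until one of them reaches $\bd\Sigma$. Their images under $\psi_n$ remain equal. Both points now have real part at most $2H$, hence modulus at most $3H \leq \ell_n$. This contradicts Lemma~\ref{start}(a).
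\end{proof}

\subsection{Trapping and return}\label{trap}

\begin{lemma}\label{key}
For every compact $\cK \subset \cS$ there is a $C>2$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(a)] Suppose $\eta_n \leq 1/C$. Then all the iterates $f_n^{-m}$ are defined on $\cK$, take their values in $D$, and satisfy
$$
|f_n^{-m}(z)| \leq C(\eta_n+m^{-1/k}) \qquad (z \in \cK, \ m \geq 1).
$$
As $m \to \infty$ they converge uniformly to $p_n:=\lim_{t \to +\infty}\psi_n(t) \in \cF_n$. If $p_n$ is simple, then $\myre c_n(p_n) \geq \eta_n^{-k}/C$, and in particular $p_n$ is repelling.
\item[(b)] Suppose $\eta_n>C\rho_n$. Then there is an integer $N \geq \rho_n^{-k}/C$ such that $f_n^{-m}(\cK) \subset D$ for $0 \leq m \leq N$ and
$$
|f_n^{-N}(z)| \geq \eta_n/C \qquad (z \in \cK).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b$ from Lemma~\ref{start}(b), and write $z \in \cK$ as $\psi_n(Z)$ accordingly. The implicit constants below do not depend on $C$, which is chosen last.

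(a) Put $H=\min\{H_n/2,\ell_n/3\}$. If $C$ is large, then $H \geq 2b+2$ and $H^{-1/k} \asymp \eta_n$. There is no exit time in $\Om(H,\infty)$, so by Lemma~\ref{inj} the map $\psi_n$ is injective on $\Om(b+1,\infty)$. This set contains the $3$-neighborhood of $Z+[0,\infty[$. Theorem~\ref{A} gives
\begin{equation}\label{shadow}
f_n^{-m}(z)=\psi_n(Z_m), \qquad |Z_m-m|<b,
\end{equation}
for all $m \geq 0$. The distance from $Z_m$ to the boundary of $\Om(H,\infty)$ is at least $\min\{m/\sqrt2,H\}-b$. Hence $1+d_n(f_n^{-m}(z)) \gtrsim \min\{m,H\}$, and the bound on $|f_n^{-m}(z)|$ follows from \eqref{dist}.

The integral of $|\psi_n'|^2$ over $\Om(b+1,\infty)$ is finite. By the sub-mean value inequality, $\chi_n(\psi_n(\zeta))=-\psi_n'(\zeta)$ tends to $0$ as $\zeta \to \infty$ in $\Om(b,\infty)$. Since $\cF_n$ is finite and the tails of this half-strip are connected, $\psi_n(\zeta)$ tends to a single point $p_n \in \cF_n$. By \eqref{shadow}, $f_n^{-m} \to p_n$ uniformly on $\cK$.

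Suppose $p_n$ is simple and let $c=c_n(p_n)$. Then $u=\exp(c^{-1}\int\om_n)$ is a local coordinate vanishing at $p_n$, in which $\chi_n=(u/c)\,\bd/\bd u$. For large real $t$, $u(\psi_n(t))$ is a non-zero multiple of $\e^{-t/c}$, so $\myre c>0$. Moreover, the trajectories of $2\pi\ii c\,\chi_n$ near $p_n$ have period $1$. If $2\pi\myre c \leq H$, the segment $[t,t+2\pi\ii c]$ would lie in $\Om(H,\infty)$ for large $t$, and $\psi_n$ would agree at its two ends. This contradicts Lemma~\ref{inj}. Thus $2\pi\myre c>H \asymp \eta_n^{-k}$.

(b) The hypothesis implies $\rho_n>0$ and $1+w_n(1)<(C-1)^{-k}\rho_n^{-k}$. Put $H=H_n+2b$. By \eqref{Hw} we have $H^{-1/k} \asymp \eta_n$, and $3H \leq \ell_n$ if $C$ is large. Let $T$ be the infimum of $\myre \tau$ over the exit times $\tau$ with $|\myim \tau| \leq H$. Such exit times exist, and $T \geq \ell_n/\sqrt2$. Put $N=\lfloor T-b \rfloor$, so $N \geq \ell_n/2$.

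There is no exit time in $\Om(H,T)$, so $\psi_n$ is injective on $\Om(b,T)$ by Lemma~\ref{inj}. This set contains the $3$-neighborhood of $Z+[0,N]$. Hence \eqref{shadow} holds for $0 \leq m \leq N$.

Choose an exit time $\tau$ with $|\myim \tau| \leq H$ and $\myre \tau \leq T+1$. Let $\tau'$ be the point of $[0,\tau]$ with real part $N$. The image of $[Z_N,\tau'] \cup [\tau',\tau]$ under $\psi_n$ joins $f_n^{-N}(z)$ to $\bd D$. Therefore
$$
d_n(f_n^{-N}(z)) \leq b+H+\sqrt2\,(b+2) \lesssim H .
$$
By \eqref{dist}, $\max\{|f_n^{-N}(z)|,\rho_n\} \gtrsim \eta_n$. Since $\rho_n<\eta_n/C$, the maximum is $|f_n^{-N}(z)|$ once $C$ is large.
\end{proof}

\begin{corollary}\label{orbits}
Let $z_n \to z \in \cS$.
\begin{enumerate}
\item[(a)] If $w_n(1) \to \infty$, then $f_n^{-m}(z_n) \to f^{-m}(z)$ uniformly in $m \geq 0$.
\item[(b)] Otherwise, along a subsequence, there are $N_n \to \infty$ such that $f_n^{-N_n}(z_n)$ converges to a point $x \neq 0$. The forward $f$-orbit of $x$ stays in $\ov D$ and satisfies $W(f^{\circ j}(x)) \sim -j$, so it tends to $0$ along an attracting direction.
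\end{enumerate}
Consequently, the condition $w_n(v) \to \infty$ does not depend on $r$. It is also preserved when the $f_n$ are conjugated by local coordinates $\zeta_n \to \zeta$ with $\zeta(z)=z+O(z^2)$.
\end{corollary}

\begin{proof}
In (a), convergence for each fixed $m$ is clear, and Lemma~\ref{key}(a) makes the tails uniformly small. In (b), pass to a subsequence on which $\eta_n$ is bounded below and take $N_n$ from Lemma~\ref{key}(b). Any limit point $x$ of $f_n^{-N_n}(z_n)$ is non-zero, and $f^{\circ j}(x)=\lim f_n^{-(N_n-j)}(z_n) \in \ov D$ for every $j$. The asymptotics follow from \eqref{Wf}. Thus $w_n(1) \to \infty$ is equivalent to the uniform convergence of backward orbits in this direction, a property with the stated invariance.
\end{proof}

\subsection{Proof of Theorem \ref{B}, parts (i)--(iii)}

By \eqref{Wf}, $W(\ga(t)) \sim |t|$ as $t \to -\infty$. Since $v=1$, this means
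\begin{equation}\label{asym}
\ga(t) \sim (k|t|)^{-1/k}.
\end{equation}
We also have $(f^{-1})'(\zeta)=1-(k+1)\zeta^k+O(\zeta^{k+1})$. So there are $0<\beta<1/2$ and $t_0 \leq -1$ such that for every $t \leq t_0$ the point $z=\ga(t)$ lies in $\cS$ and
\begin{equation}\label{contract}
|(f^{-1})'| \leq 1-|z|^k \qquad \text{on} \ \ov\DD(z,\beta|z|).
\end{equation}
Let $\cK \subset \cS$ be a compact neighborhood of $\ga([t_0-1,t_0])$. It contains $\ga_n([t_0-1,t_0])$. Let $C$ be the constant of Lemma~\ref{key} for $\cK$.

We first check that $\ga_n$ follows the local inverse branch. The identity $\ga_n(t-1)=f_n^{-1}(\ga_n(t))$ holds at $t=t_0$. On any interval that $\ga_n$ maps into $D$, the set where it holds is open and closed. By induction on $m$,
\begin{equation}\label{branch}
\ga_n(t-m)=f_n^{-m}(\ga_n(t)) \qquad (t_0-1 \leq t \leq t_0)
\end{equation}
for as long as the sets $f_n^{-m}(\cK)$ stay in $D$. Part (ii) now follows from Lemma~\ref{key}(a).

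\medskip\noindent
\emph{The upper bound in} (i). Since $\|\ga_n-\ga\| \leq 1$, we may assume $\eta_n \leq 1/C$. Put $\xi_n=\rho_n+\de_n+e_n$ and $x_n(t)=|\ga_n(t)-\ga(t)|$. As $f$ is bi-Lipschitz on compact subsets of $\DD(0,r_0)$, finitely many applications of the invariance relations give $x_n \leq A\xi_n$ on $[t_0-1,0]$, for some constant $A \geq 1$.

For $\zeta \in D$ and $y=f^{-1}(\zeta)$, \eqref{close} gives
$$
|f_n^{-1}(\zeta)-f^{-1}(\zeta)| \leq \tfrac43|f(y)-f_n(y)| \lesssim \xi_n(|\zeta|+\rho_n)^k .
$$
Suppose that $t \leq t_0$, $z=\ga(t)$ and $x_n(t) \leq A\xi_n \leq \beta|z|$. Then $|\ga_n(t)|+\rho_n \leq 2|z|$. The last estimate and \eqref{contract} give
$$
x_n(t-1) \leq (1-|z|^k)\,x_n(t)+A_0\,\xi_n|z|^k,
$$
with $A_0$ independent of $A$. Taking $A \geq A_0$, we obtain $x_n(t-1) \leq A\xi_n$.

By induction and \eqref{asym}, there is a constant $a>0$ such that $x_n(t) \leq A\xi_n$ whenever $|t| \leq a\xi_n^{-k}$. For larger $|t|$, Lemma~\ref{key}(a), \eqref{branch} and \eqref{asym} give $|\ga_n(t)|+|\ga(t)| \lesssim \eta_n+\xi_n$. Since $\rho_n \leq \eta_n$, the upper bound follows.

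\medskip\noindent
\emph{The lower bound in} (i). We first show that
\begin{equation}\label{lowrho}
\|\ga_n-\ga\| \gtrsim \rho_n .
\end{equation}
If not, there is a subsequence along which $\rho_n>0$ and $\|\ga_n-\ga\|/\rho_n \to 0$. We may assume that the monic polynomials $Q_n(y)=\rho_n^{-k-1}P_n(\rho_n y)$ converge. Their limit $Q$ has a root of modulus $1$. By \eqref{asym}, the functions $y_n(s)=\ga_n(-s\rho_n^{-k})/\rho_n$ converge to $y(s)=(ks)^{-1/k}$, locally uniformly for $s>0$. Invariance of $\ga_n$ reads
$$
y_n(s-\rho_n^k)-y_n(s)=\rho_n^k \, Q_n(y_n(s)) \, U_n(\rho_n y_n(s)).
$$
Summing these relations and passing to the limit in the Riemann sums gives $y(s_1)-y(s_2)=\int_{s_1}^{s_2}Q(y(s))\,ds$. Hence $Q(y(s))=-y'(s)=y(s)^{k+1}$ for all $s>0$. So $Q(y)=y^{k+1}$, which has no root of modulus $1$. This proves \eqref{lowrho}.

If $\eta_n \leq C\rho_n$, we are done. Otherwise Lemma~\ref{key}(b) and \eqref{branch} give $|\ga_n(t_0-N)| \geq \eta_n/C$, whereas $|\ga(t_0-N)| \lesssim N^{-1/k} \lesssim \rho_n$. Thus $\eta_n \lesssim \|\ga_n-\ga\|+\rho_n$, and \eqref{lowrho} finishes the proof of (i).

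\medskip\noindent
\emph{Part} (iii). By (i), uniform convergence is equivalent to $w_n(1) \to \infty$, and it clearly implies Hausdorff convergence. Suppose $w_n(1) \not\to \infty$, and apply Corollary~\ref{orbits}(b) to $z_n=\ga_n(t_0)$, taking $N_n$ from Lemma~\ref{key}(b) for the set $\cK$. By \eqref{branch}, each $f^{\circ j}(x)$ is a subsequential limit of points of the curves $\ga_n$. But $\myre W(f^{\circ j}(x)) \to -\infty$, while $\myre W$ is bounded below on $\ga$. So for large $j$ the non-zero point $f^{\circ j}(x)$ is not in the closure of $\ga$, and Hausdorff convergence fails. \qed

\subsection{All directions at once}

\begin{lemma}\label{paths}
Let $v$ be a repelling direction. Let $\sigma_n$ be smooth paths in $\ov D \sm \cF_n$ that start in a fixed compact subset of $\cS_v$ and end on $\bd D$. Suppose the functions $s \mapsto -\int_{\sigma_n|_{[0,s]}}\om_n$ take their values in $\Sigma$ and have uniformly bounded imaginary parts. Then $w_n(v)$ is bounded.
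\end{lemma}

\begin{proof}
Assume $v=1$ and write $\sigma_n(0)=\psi_n(Z_0)$ as in Lemma~\ref{start}(b). The path $Z(s)$ in \eqref{lift} stays in $\Om(H,\infty) \sm \{0\}$, for some $H$ independent of $n$. If $H_n>H$, then \eqref{lift} would put the endpoint of $\sigma_n$ in $D$. So $H_n \leq H$, and \eqref{Hw} applies.
\end{proof}

\begin{lemma}\label{long}
Suppose $w_n(v) \to \infty$ for every repelling direction $v$. Let $\sigma_n \subset \ov D$ be pieces of trajectories of fields $\e^{\ii\theta_n}\chi_n$, each beginning and ending on $\bd D$. If $\tau_n=\int_{\sigma_n}\om_n$ tends to $\infty$, then $|\myim \tau_n| \to \infty$.
\end{lemma}

\begin{proof}
Otherwise pass to a subsequence on which $\myim \tau_n$ is bounded. Reversing $\sigma_n$ if necessary, we may assume $\myre \tau_n \to -\infty$, so $\e^{\ii\theta_n} \to -1$. We may also assume that $\sigma_n(0)$ converges. By \eqref{chi}, the paths $\sigma_n:[0,|\tau_n|] \to \ov D$ then converge locally uniformly to a solution $\sigma:[0,\infty[ \, \to \ov D \sm \{0\}$ of $\sigma'=-\sigma^{k+1}V(\sigma)$.

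Since $(W \circ \sigma)'=V(\sigma)$ is within $1/20$ of $1$, we get $\sigma(s) \to 0$, and then $W(\sigma(s)) \sim s$. Hence $\sigma(s_0) \in \cS_v$ for some $s_0$ and some repelling direction $v$. Lemma~\ref{paths}, applied to $\sigma_n$ on $[s_0,|\tau_n|]$, shows that $w_n(v)$ is bounded along the subsequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, part {\rm (iv)}]
One implication follows from $w_n \leq w_n(v)$. For the other, suppose there are cuts of bounded weight along a subsequence. Their lengths $|\tau_n|$ tend to $\infty$, and $\myim \tau_n$ is bounded by \eqref{residue}. By Lemma~\ref{long}, $w_n(v) \not\to \infty$ for some repelling $v$.
\end{proof}

\subsection{External rays and Julia sets}

\begin{proof}[Proof of Corollary \ref{rays}]
On any region $|\zeta|>1+\ve$, the inverse B\"ottcher map is defined for all polynomials near $R$ and depends holomorphically on the polynomial. Hence the rays converge uniformly on the sphere wherever the potential is bounded below, and $\de_n+e_n \lesssim \|R_n-R\|$.

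Conversely, the invariance relations give $|(f_n-f)(\ga(t))| \lesssim \|\ga_n-\ga\|$ for $t \in [-2,-1]$. Interpolating at $d^l+1$ distinct points of this arc, we get $\|R_n^{\circ l}-R^{\circ l}\| \lesssim \|\ga_n-\ga\|$. Now if $R(z)=z^d+a_1z^{d-1}+\cdots+a_d$, then
$$
R^{\circ l}(z)=R(z)^{M}+ \begin{cases} 0 & \text{if} \ l=1 \\ (M/d)\,a_1R(z)^{M-1}+O(z^{d(M-2)}) & \text{if} \ l \geq 2, \end{cases}
$$
where $M=d^{\,l-1}$. So for $1 \leq j \leq d$ the coefficient of $z^{dM-j}$ in $R^{\circ l}$ is $Ma_j$ plus a polynomial in $a_1,\ldots,a_{j-1}$. The $a_j$ are therefore polynomial functions of the coefficients of $R^{\circ l}$, and $\|R_n-R\| \lesssim \|\ga_n-\ga\|$. The estimate now follows from Theorem~\ref{B}(i).

If $w_n(v) \to \infty$, the full rays converge uniformly. If not, the proof of Theorem~\ref{B}(iii) produces a subsequential limit point of the rays in a parabolic basin of $R$. Such a point is not on the closed ray of $R$.
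\end{proof}

\begin{proof}[Proof of Corollary \ref{julia}]
Repelling cycles are dense in $J(R)$ and persist under perturbation, so every point of $J(R)$ is a limit of points of $J(R_n)$ (compare \cite{D}). Thus $J(R_n) \to J(R)$ if and only if every point of the Fatou set of $R$ has a neighborhood that avoids $J(R_n)$ for large $n$. This is automatic in attracting basins. By Sullivan's theorem and the classification of periodic components \cite[\S 16]{M}, only parabolic basins remain.

Suppose $w_n \to \infty$ at every parabolic point. Given a point of a parabolic basin, some iterate of $R$ maps a closed neighborhood of it into a sector $\cS_v$, with $v$ attracting. The same iterate of $R_n$ maps this neighborhood into a fixed compact subset of $\cS_v$. Since $w_n(v) \geq w_n \to \infty$, the attracting version of Lemma~\ref{key}(a) shows that all further iterates under $f_n$ stay in $D$. By Montel's theorem the interior of the neighborhood avoids $J(R_n)$.

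Now suppose $w_n \not\to \infty$ at some parabolic point. By Theorem~\ref{B}(iv), $w_n(v) \not\to \infty$ for some repelling $v$. We claim that $J(R)$ meets $\cS_v$. By the Leau-Fatou flower theorem \cite[\S 10]{M}, the non-zero points near $0$ outside the repelling sectors lie in the basins of the attracting directions. If $k=1$, the claim holds because $0$ is not isolated in $J(R)$. If $k \geq 2$, it holds because the two sides of $\cS_v$ lie near $0$ in different basins. Choose $z \in J(R) \cap \cS_v$ and $z_n \in J(R_n)$ with $z_n \to z$. By Corollary~\ref{orbits}(b), the points $f_n^{-N_n}(z_n) \in J(R_n)$ accumulate at a point of a parabolic basin of $R$. Hence $J(R_n) \not\to J(R)$.
\end{proof}

\section{Multipliers and proof of Theorem \ref{C}}

In this section $f_n=g_n^{\circ q}$ and $g_n(0)=0$. For $0<j<q$ the origin is a simple fixed point of $g^{\circ j}$, so it is the only fixed point of $g_n^{\circ j}$ near $0$. Hence $\cF_n \sm \{0\}$ is a union of at most $\nu$ cycles of $g_n$, each of exact period $q$. The multiplicity and the residue $c_n$ are constant along each cycle.

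\subsection{The non-degenerate case}

Let $\nu=1$ and $\la_n^q \neq 1$. Then $\cF_n$ consists of $0$, with residue $\La_n$, and one simple cycle, with residue $M_n$. We have $\La_n+qM_n=O(1)$. The points of the cycle have comparable moduli, so
$$
|\La_n|^{-1} \asymp |\la_n^q-1|=|P_n'(0)U_n(0)| \asymp \rho_n^q .
$$
On the side of a cut that does not contain $0$, the residues add up to $jM_n$ for some $1 \leq j \leq q$. Thus $w_n \geq |\myre \La_n|/q-O(1)$, and $\eta_n \lesssim (1+|\myre \La_n|)^{-1/q}$.

The reverse inequality is trivial when $\eta_n$ is bounded below. When $\eta_n$ is small, Lemma~\ref{key}(a) gives
$$
\eta_n^{-q} \lesssim \myre c_n(p_n) \leq |\myre \La_n|+O(1).
$$
This proves Theorem~\ref{C}(i).

When $|\myre \La_n|$ is large, $\myre \La_n$ and $\myre M_n$ have opposite signs. So by Theorem~\ref{B}(ii) the curve $\ga_n$ lands at $0$ if $|\la_n|>1$ and on the cycle if $|\la_n|<1$, as in \cite{PZ2}.

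\subsection{Horocyclic convergence}

Suppose $w_n \to \infty$, and let $p \in \cF_n$ be simple with residue $c$. We claim that $2\pi\ii c\,\chi_n$ has a trajectory of period $1$ in $\ov D$ that meets $\bd D$. This is the boundary of the canonical neighborhood of \cite[\S 2]{PZ2}; here is a short proof. Let $Y$ be the open set of points whose trajectories stay in $D$ for time $[0,1]$, and let $Y_0$ be its component containing $p$. The time-$1$ map is the identity near $p$, hence on $Y_0$. By continuity, the trajectory of a point of $\bd Y_0$ lies in $\ov D$ and has period $1$. Such a point is not in $Y$, so its trajectory meets $\bd D$.

The integral of $\om_n$ along this trajectory over time $[0,1]$ is $2\pi\ii c$. It tends to $\infty$ because the multipliers tend to $1$. By Lemma~\ref{long}, $|\myre c| \to \infty$ for every choice of the points $p$. That is, $h_n \to \infty$.

For the converse, let $\nu \leq 2$. We first change coordinates by
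$$
\zeta_n:=\frac1q \sum_{j=0}^{q-1} \la^{-j} g_n^{\circ j}.
$$
These maps converge to a map of the form $z+O(z^2)$. By Corollary~\ref{orbits} and Theorem~\ref{B}(iv), the change does not affect the condition $w_n \to \infty$, and it does not affect $h_n$. For $p \in \cF_n$ we have $\zeta_n(g_n(p))=\la\zeta_n(p)$. So we may assume that $g_n$ acts on $\cF_n$ as multiplication by $\la$. We will show that
\begin{equation}\label{wh}
w_n \geq h_n/q-O(1).
\end{equation}

Let $\sigma$ be a cut and let $A$ be its side not containing $0$. Then $A$ meets $\cF_n \sm \{0\}$, which therefore consists of one or two cycles.

Suppose there is one cycle, with residue $M$. The residues in $A$ add up to $jM$ for some $1 \leq j \leq q$, and $c_n(0)+qM=O(1)$. The total multiplicity is at most $2q+1$, so either the cycle or the origin is simple. In both cases $|\myre M| \geq h_n/q-O(1)$, which gives \eqref{wh}.

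Suppose there are two cycles, with residues $M$ and $M'$. Then all the fixed points are simple, and \eqref{explicit} shows that $\om_n$ is invariant under $z \mapsto \la z$. Let $\mu \neq 1$ be a power of $\la$. Then $\sigma$ and $\mu\sigma$ are maximal trajectories in $D$ of the same vector field, and their initial points differ. So they are disjoint. As neither $A$ nor $\mu A$ contains $0$, these two domains are disjoint or strictly nested. They have equal areas, so they are disjoint. Thus $A$ contains at most one point of each cycle. The residues in $A$ then add up to $M$, to $M'$, or to $M+M'=-c_n(0)/q+O(1)$. This gives \eqref{wh} and proves Theorem~\ref{C}(ii).

\subsection{The kite and the dart}

Let $\nu \geq 3$. Consider the two positively oriented simple polygons with vertices
$$
0, \ 2-\ii, \ 4, \ 2+2\ii \quad \text{(the kite)} \qquad \text{and} \qquad 0, \ 2+\ii, \ 4, \ 2+2\ii \quad \text{(the dart)}.
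$$
In both, mark the same $\nu-3$ additional vertices on the side $[4,2+2\ii]$, at heights strictly between $1$ and $2$. The two polygons then have the same side vectors $s_0,\ldots,s_\nu$, in different cyclic orders, and no $s_j$ is real. In each polygon, $0$ and $4$ are the only two vertices at equal height. The open segment between them is inside the kite and outside the dart.

Take either polygon. Attach abstractly to the outside of each side a perpendicular half-strip, and glue the two infinite edges of this half-strip by translation to make a cylinder. All the vertices become one point, of cone angle $(\nu-1)\pi+(\nu+1)\pi=2\pi\nu$. After filling in the ends of the cylinders we get a compact Riemann surface of Euler characteristic $1-(\nu+1)+(\nu+2)=2$. On this sphere the form $dZ$ has one zero, of order $\nu-1$, and $\nu+1$ simple poles with residues $-s_j/(2\pi\ii)$.

Choose a coordinate $u$ that puts the zero at $\infty$ and the pole corresponding to $s_0$ at $0$. After scaling $u$, we have $dZ=du/(q\,u\,Q_0(u))$ with $Q_0$ monic of degree $\nu$. The pull-back under $u=y^q$ is $dy/Q(y)$, where
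$$
Q(y):=y\,Q_0(y^q).
$$
The polynomial $Q$ is monic of degree $k+1$ and has simple roots $y_0=0,y_1,\ldots,y_k$. The numbers $1/Q'(y_i)$ are $-qs_0/(2\pi\ii)$ at the origin, and $-s_j/(2\pi\ii)$ repeated $q$ times for each $1 \leq j \leq \nu$. They are the same for the kite and the dart, and none is purely imaginary.

Call a trajectory of $Q(y)\,\bd/\bd y$ {\bit homoclinic} if it reaches $\infty$ in finite time in both directions. Such trajectories are the lifts of horizontal segments joining the cone point to itself. No side of the polygon is horizontal, so a horizontal trajectory that meets a cylinder tends to its end in one of the two time directions. A horizontal segment from the cone point to itself must therefore be an interior diagonal of the polygon. Thus the kite has a homoclinic trajectory and the dart has none.

Now set
$$
P_n(z):=n^{-k-1}Q(nz), \qquad g_n(z):=\la\big(z+P_n(z)/q\big).
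$$
Then $g_n \to g$. Since $P_n(\la z)=\la P_n(z)$, the map $f_n=g_n^{\circ q}$ is the $q$th iterate of $z+P_n(z)/q$. Its fixed points in $D$ are the $y_i/n$, so the notation $P_n$ agrees with its earlier use. Their multipliers are $(1+n^{-k}Q'(y_i)/q)^q$. These are the same for both polygons, and they tend to $1$ non-tangentially. Expanding the logarithm gives
\begin{equation}\label{cexp}
c_n(y_i/n)=\frac{n^k}{Q'(y_i)}+\frac{1}{2q}+O(n^{-k}).
\end{equation}

\medskip\noindent
\emph{For the dart, $w_n \to \infty$.} (This is the kind of stable situation studied in \cite{BT}.) Suppose there are cuts $\sigma_n$ of bounded weight along a subsequence, and let $\tau_n=\int_{\sigma_n}\om_n$. We know that $|\tau_n| \to \infty$. By \eqref{residue} and \eqref{cexp}, $\myim \tau_n=O(1)$ and $|\tau_n|=O(n^k)$. Reversing the cuts if necessary, we may assume their angles $\theta_n$ tend to $0$.

Use the coordinate $y=nz$ and divide time by $n^k$. Then $\sigma_n$ is a trajectory of bounded duration of the field $\e^{\ii\theta_n}Q(y)V_n(y/n)$, and these fields converge to $Q$ locally uniformly. The trajectory has both ends on $|y|=nr$, and it passes through a point of the disk $|y| \leq \max_i|y_i|$. Let $y^*$ be a limit of such points. If the trajectory of $Q$ through $y^*$ existed for all positive time, or for all negative time, the corresponding halves of the $\sigma_n$ would stay in a compact set, by continuous dependence. This is impossible. So that trajectory is homoclinic, a contradiction.

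\medskip\noindent
\emph{For the kite, $w_n$ is bounded.} Let $\sigma$ be a homoclinic trajectory. At both of its ends $W \circ \sigma \to 0$ and $(W \circ \sigma)' \to -1$. So both ends have asymptotic directions, and the direction $v$ of the forward end satisfies $v^k=1$. In particular, continuous branches of $\arg(y-y_i)$ are bounded along $\sigma$.

The curve $\sigma/n$ is a trajectory of $P_n\,\bd/\bd z$. Start at its last point of modulus $r'/2$. This point tends to $r'v/2 \in \cS_v$. Follow the curve backward until it first meets $\bd D$, and call the resulting path $\sigma_n$. In the time of the field $-P_n$, the function $s \mapsto -\int_{\sigma_n|_{[0,s]}}\om_n$ has derivative $1/V_n(\sigma_n(s))$. Hence it takes its values in $\Sigma$. By \eqref{explicit} and \eqref{cexp},
$$
\om_n=\frac{dz}{P_n(z)}+\sum_{i=0}^k \Big( \frac{1}{2q}+O(n^{-k}) \Big) \, d\log(y-y_i).
$$
The first term is real along $\sigma_n$. On this path $\arg(y-y_i)=O(1)$ and $\log|y-y_i|=O(\log n)$. So the imaginary part of $\int_{\sigma_n|_{[0,s]}}\om_n$ is uniformly bounded. By Lemma~\ref{paths}, $w_n \leq w_n(v)=O(1)$. This completes the proof of Theorem~\ref{C}. \qed

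\medskip

The $k$ finite critical points of $g$ are those of $z+z^{k+1}/q$, and each of the $k$ immediate basins of the origin contains one of them. So $g$ has no other non-repelling cycle in $\CC$, and Corollary~\ref{julia} applies. The Julia sets of the dart sequence converge to $J(g)$, and those of the kite sequence do not.

\end{document}
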